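\documentclass[british]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{babel,amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{atheo}{Theorem}
\renewcommand{\theatheo}{\Alph{atheo}}
\theoremstyle{definition}
\newtheorem{nota}[lem]{Notation}
\newtheorem{rmd}[lem]{Reminder}
\newtheorem{constr}[lem]{Construction}
\newtheorem{expl}[lem]{Example}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\id}{\mathrm{id}}

\title{Segal \emph{K}-theory of automorphisms\\ via Schanuel's lemma}
\author{Claude}
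\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \noindent
  Bianchi and Kranhold showed that the Segal $K$-theory of finite-dimensional
  $\bF$-vector spaces with an automorphism is a direct sum of $K$-theory spectra
  of finite extensions of $\bF$. We deduce this from the additivity theorem,
  applied to three explicit short exact sequences, two of which come from the
  pullback in Schanuel's lemma. The argument is the same for all fields, and the
  equivalence is induced by a canonical $\bF$-linear functor.
\end{abstract}

\section{Introduction and overview}

\subsection{Setting and question}

Fix a field $\bF$. We write $\Mod_\bF$ for the category of finite-dimensional
$\bF$-vector spaces, and $\Mod_\bF^\aut$ for the category of such spaces equipped
with an automorphism. Group-completing the groupoid of isomorphisms in
$\Mod_\bF^\aut$ with respect to direct sum gives the Segal $K$-theory spectrum
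$K^S(\Mod_\bF^\aut)$. The main theorem of Bianchi and Kranhold \cite{BK} computes
this spectrum. In terms of free loop spaces, it reads
\begin{equation}\label{eq:main}
  \B^\infty\Map\Bigl(S^1,\coprod_{d\ge0}\B\GL_d(\bF)\Bigr)
  \simeq
  \bigoplus_{\substack{(t)\ne\frm\subset\bF[t]\\ \text{maximal}}}\;
  \bigoplus_{r\ge1}K(\bF[t]/\frm).
\end{equation}
They obtain the same answer for the additive $K$-theory $K^\oplus(\Mod_\bF^\aut)$,
that is, the non-connective $K$-theory of the split exact structure.

On $\pi_0$, the equivalence \eqref{eq:main} comes from counting Jordan blocks.
The obstacle in higher degrees is that the decomposition into blocks is not
natural, while the natural filtration by kernels of powers of an irreducible
polynomial does not split. We ask whether this obstacle can be overcome without
leaving the category of vector spaces with an automorphism. One pullback turns
out to be enough.

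\subsection{Results}

We regard a vector space with an endomorphism as an $\bF[t]$-module $V$, and we
write $V[a]$ for the kernel of $a\in\bF[t]$ on $V$. For a maximal ideal
$\frm=(q)$ and $r\ge1$, the usual \emph{multiplicity space}
\[
  \mu_{\frm,r}(V)=\frac{V[q^r]}{V[q^{r-1}]+q\cdot V[q^{r+1}]}
\]
is an $\bF[t]/\frm$-vector space which is an additive functor of $V$. Its
dimension is the number of summands $\bF[t]/\frm^r$ of $V$.

For a set $\Sigma$ of maximal ideals, let $\Mod^\Sigma_{\bF[t]}$ be the category
of finite-dimensional $\bF[t]$-modules that are annihilated by a product of powers
of ideals in $\Sigma$.

\begin{atheo}\label{thm:A}
  For every field $\bF$ and every set $\Sigma$ of maximal ideals of $\bF[t]$, the
  multiplicity spaces induce an equivalence of spectra
  \[
    K^\oplus(\Mod^\Sigma_{\bF[t]})\xrightarrow{\ \simeq\ }
    \bigoplus_{\frm\in\Sigma}\,\bigoplus_{r\ge1}K(\bF[t]/\frm).
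  \]
  In particular, the source is connective and agrees with
  $K^S(\Mod^\Sigma_{\bF[t]})$.
\end{atheo}

If $\Sigma$ consists of all maximal ideals except $(t)$, then the category is
$\Mod_\bF^\aut$ and we obtain \eqref{eq:main}. If $\Sigma=\{(t)\}$, then it is the
category $\Mod_\bF^\nil$ of nilpotent endomorphisms, and we obtain
$K^\oplus(\Mod_\bF^\nil)\simeq\bigoplus_{r\ge1}K(\bF)$, which is
\cite[Thm.\,B]{BK}. Applying the second case to each residue field and comparing
with the first gives
$K^\oplus(\Mod_\bF^\aut)\simeq
\bigoplus_{\frm\ne(t)}K^\oplus(\Mod^\nil_{\bF[t]/\frm})$,
which is \cite[Thm.\,A]{BK}. Taking all maximal ideals covers arbitrary
endomorphisms.

Theorem~\ref{thm:A} is reduced in Section~\ref{sec:prim}, by primary decomposition
and induction, to the following statement.

\begin{atheo}\label{thm:B}
  Let $q\in\bF[t]$ be irreducible, and let $\bfA_n$ be the category of finitely
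  generated $\bF[t]/(q^n)$-modules. For all $n\ge1$ and $i\in\Z$, the inclusion
  $\bfA_{n-1}\subset\bfA_n$ and the functor $V\mapsto V/V[q^{n-1}]$ induce a split
  exact sequence
  \[
    0\to K_i^\oplus(\bfA_{n-1})\to K_i^\oplus(\bfA_n)\to K_i(\bF[t]/(q))\to0 .
  \]
\end{atheo}

The proof is given in Section~\ref{sec:schanuel}. The module $W=V/V[q^{n-1}]$ is a
quotient both of $V$ and of the free module $\bF[t]/(q^n)\otimes_\bF W$. In
general neither surjection splits, but each factors through the other. Hence both
projections from their pullback split, and the additivity theorem applies to them.

\begin{rmk}
  The functors $\mu_{\frm,r}$ are $\bF$-linear, so they respect the action of
  $\Mod_\bF$ by tensor product. By the multiplicativity of Segal $K$-theory
  \cite[\S\,8]{GGN}, Theorem~\ref{thm:A} is therefore a canonical equivalence of
  $K(\bF)$-modules for every field. In \cite[Rmk.\,1.1]{BK}, linearity over
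  $K(\bF)$ is obtained for perfect fields.
\end{rmk}

\subsection{Related work}

The proof in \cite{BK} also begins with primary decomposition. It then reduces to
nilpotent endomorphisms by Cohen's structure theorem. A theorem of
Auslander--Sherman and Schlichting expresses the difference between additive and
Quillen $K$-theory through an abelian category of functors. The simple objects of
that category are classified, and d\'evissage is applied twice. Here all of these
steps are replaced by Lemmas~\ref{lem:section} and~\ref{lem:schanuel}. The
topological result \cite[Thm.\,C]{BK} is independent of \eqref{eq:main} and is not
discussed here.

The groups $K_i^\oplus(\bfA_n)$ are also accessible through representation theory.
The category $\bfA_n$ is equivalent to that of finitely generated projective
modules over the Auslander algebra of $\bF[t]/(q^n)$. This algebra has global
dimension at most two, and so is quasi-hereditary \cite[Thm.\,2]{DR}. Its
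$K$-groups can thus be computed by resolution and d\'evissage
\cite[\S\S\,4--5]{Qui}, or by decomposing its derived category, as in the work of
Chen and Xi \cite[Thm.\,1.1 and \S\,4.1]{CX}; see also \cite[\S\,6]{AKLY}, and
\cite{HP} for exceptional sequences. The existence of a splitting as in
Theorem~\ref{thm:B} should therefore be regarded as known. What we add is a direct
formula for it, whose verification needs no derived categories and none of the
resolution, d\'evissage or localisation theorems.

The ingredients are classical. Applying additivity to a natural filtration that
splits only objectwise is Quillen's method for graded projective modules
\cite[\S\,3]{Qui}, axiomatised by H\"uttemann and Zhang \cite{HZ}. The pullback
that makes up for the missing splitting is the one from the standard proof of
Schanuel's lemma. The functorial free cover is a truncation of the surjection in
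the characteristic sequence of an endomorphism \cite[Ch.\,XII]{Bas}.

\section{Preliminaries}

\subsection{Segal \texorpdfstring{$K$}{K}-theory and free loop spaces}

\begin{rmd}\label{rmd:loops}
  The groupoid $\mathbf C^\simeq$ of isomorphisms in a symmetric monoidal category
  $\mathbf C$ is an $E_\infty$-algebra in spaces, and
  $K^S(\mathbf C)=\B^\infty\mathbf C^\simeq$ is the associated connective spectrum
  \cite{Seg}. The groupoid $(\Mod_\bF^\aut)^\simeq$ is that of functors
  $\B\Z\to\Mod_\bF^\simeq$, with pointwise direct sum. Functor groupoids model
  mapping spaces, we have $\B\Z\simeq S^1$, and $\Mod_\bF^\simeq$ is equivalent to
  $\coprod_d\B\GL_d(\bF)$. So the left side of \eqref{eq:main} is
  $K^S(\Mod_\bF^\aut)$.
\end{rmd}

\subsection{Additive \texorpdfstring{$K$}{K}-theory}

\begin{nota}
  For an essentially small abelian category $\bfA$, let $K^\oplus(\bfA)$ be the
  non-connective $K$-theory spectrum \cite[\S\,12]{Sch} of $\bfA$ with the split
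  exact structure, and let $K_i^\oplus(\bfA)$, for $i\in\Z$, be its homotopy
  groups. An additive functor $F$ preserves split exact sequences, so it induces a
  map of spectra. We write $F_*$ for the resulting map on $K_i^\oplus$.
\end{nota}

\begin{rmd}\label{rmd:K}
  We use the following standard facts.
  \begin{enumerate}
  \item[(K1)] \emph{Additivity.} Let $F'\to F\to F''$ be natural transformations
    of additive functors $\bfA\to\mathbf B$ such that
    $0\to F'V\to FV\to F''V\to0$ is split exact for each object $V$. Then
    $F_*=F'_*+F''_*$. The splittings need not be natural.
  \item[(K2)] Each $K_i^\oplus$ commutes with finite products and filtered unions
    of categories.
  \item[(K3)] The spectrum $K^S(\bfA,\oplus)$ is naturally the connective cover of
    $K^\oplus(\bfA)$.
  \item[(K4)] For a field $\bL$, the spectrum $K(\bL)=K^\oplus(\Mod_\bL)$ is
    connective.
  \end{enumerate}
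  For (K1) and (K2), see \cite[\S\,3, Cor.\,1, and \S\,2]{Qui} when $i\ge0$, and
  \cite[Cor.\,4 and~5]{Sch} when $i<0$. For (K3), see \cite{Gra} and
  \cite[Thm.\,10.2]{BO}, and for (K4), see \cite[Thm.\,7]{Sch}. A reader who only
  wants \eqref{eq:main} may take $i\ge0$ throughout.
\end{rmd}

\begin{nota}\label{nota:sum}
  For a family of abelian categories $\mathbf B_j$, let $\bigoplus_j\mathbf B_j$
  be the full subcategory of their product on the tuples with finitely many
  non-zero entries. Up to equivalence, it is a filtered union of finite products.
  So (K2) identifies $K^\oplus(\bigoplus_j\mathbf B_j)$ with
  $\bigoplus_jK^\oplus(\mathbf B_j)$.
\end{nota}

\section{Primary decompositions and multiplicity spaces}\label{sec:prim}

Here we derive Theorem~\ref{thm:A} from Theorem~\ref{thm:B}.

\begin{nota}\label{nota:An}
  Given a maximal ideal $\frm=(q)$, put $\bL=\bF[t]/\frm$ and
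  $R_n=\bF[t]/\frm^n$. The categories $\bfA_n$ of finitely generated $R_n$-modules
  form a chain of full subcategories of the category of $\bF[t]$-modules,
  starting with $\bfA_0=0$ and $\bfA_1=\Mod_\bL$. We call their union
  $\Mod^\frm_{\bF[t]}$.
\end{nota}

\begin{rmd}\label{rmd:prim}
  A finite-dimensional $\bF[t]$-module $V$ is the direct sum of its primary parts
  $V_\frm=\bigcup_nV[q^n]$, and every homomorphism preserves them. Thus
  $V\mapsto(V_\frm)_\frm$ is an equivalence
  \[
    \Mod^\Sigma_{\bF[t]}\simeq\bigoplus_{\frm\in\Sigma}\Mod^\frm_{\bF[t]} .
  \]
  The element $t$ acts invertibly on $V$ exactly when $V_{(t)}=0$. By the
  structure theorem for modules over a principal ideal domain, every object of
  $\bfA_n$ is a finite direct sum of modules $R_r$ with $r\le n$.
\end{rmd}

\begin{proof}[Proof of Theorem~\ref{thm:A}, assuming Theorem~\ref{thm:B}]
  Fix $\frm=(q)$ and abbreviate $\mu_r=\mu_{\frm,r}$. If $V$ lies in $\bfA_n$ with
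  $n\ge1$, then $V[q^n]=V[q^{n+1}]=V$ and $qV\subseteq V[q^{n-1}]$. Hence
  \[
    \mu_n(V)=V/V[q^{n-1}]\qquad\text{and}\qquad\mu_r(V)=0\quad\text{for }r>n.
  \]
  So the following diagram commutes, where the bottom row includes the first $n-1$
  coordinates and projects to the last:
  \[
    \begin{tikzcd}
      0\ar[r] & K_i^\oplus(\bfA_{n-1})\ar[r]\ar[d,"(\mu_{r*})_{r<n}"']
      & K_i^\oplus(\bfA_n)\ar[r,"\mu_{n*}"]\ar[d,"(\mu_{r*})_{r\le n}"']
      & K_i(\bL)\ar[r]\ar[d,equal] & 0\\
      0\ar[r] & K_i(\bL)^{n-1}\ar[r] & K_i(\bL)^n\ar[r] & K_i(\bL)\ar[r] & 0.
    \end{tikzcd}
  \]
  The top row is exact by Theorem~\ref{thm:B}. By the five lemma and induction
  from $\bfA_0=0$, the middle vertical map is an isomorphism for all $n$ and $i$.
  Passing to the union over $n$ by (K2), we find that
  $(\mu_r)_r\colon\Mod^\frm_{\bF[t]}\to\bigoplus_{r\ge1}\Mod_\bL$ induces an
  equivalence on $K^\oplus$.

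  Since $\mu_{\frm,r}(V)=\mu_{\frm,r}(V_\frm)$, Reminder~\ref{rmd:prim} identifies
  \[
    (\mu_{\frm,r})_{\frm,r}\colon\Mod^\Sigma_{\bF[t]}\longrightarrow
    \bigoplus_{\frm\in\Sigma}\,\bigoplus_{r\ge1}\Mod_{\bF[t]/\frm}
  \]
  with the direct sum of these functors over $\frm\in\Sigma$. By
  Notation~\ref{nota:sum}, it induces the asserted equivalence. The last sentence
  of the theorem follows from (K4) and (K3), and then \eqref{eq:main} follows from
  Reminder~\ref{rmd:loops}.
\end{proof}

\section{Additive \texorpdfstring{$K$}{K}-theory of primary modules}
\label{sec:schanuel}

It remains to establish Theorem~\ref{thm:B}. We keep Notation~\ref{nota:An}, and
fix $n\ge1$ and $i\in\Z$.

\begin{constr}
  Let $I\colon\bfA_{n-1}\to\bfA_n$ be the inclusion. Define
  \begin{align*}
    T&\colon\bfA_n\to\bfA_{n-1}, & TV&=V[q^{n-1}],\\
    Q&\colon\bfA_n\to\Mod_\bL,   & QV&=V/TV,\\
    P&\colon\Mod_\bL\to\bfA_n,   & PW&=R_n\otimes_\bF W,\\
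    Z&\colon\Mod_\bL\to\bfA_n,   & ZW&=\ker(\varepsilon\colon PW\to W).
  \end{align*}
  The quotient $QV$ is an $\bL$-vector space because $qV\subseteq TV$. The ring
  $R_n$ acts on the left factor of $PW$, which is therefore a free $R_n$-module of
  finite rank $\dim_\bF W$. The map $\varepsilon$ is the natural $R_n$-linear
  surjection $a\otimes w\mapsto aw$. All these functors are additive, and we have
  $TI=\id$ and $QI=0$. Put
  \[
    \sigma=P_*-Z_*\colon K_i(\bL)\to K_i^\oplus(\bfA_n).
  \]
\end{constr}

\begin{expl}
  For $q=t$, we have $ZW=tR_n\otimes_\bF W\cong R_{n-1}\otimes_\bF W$. So $\sigma$
  is multiplication by the formal difference of the Jordan blocks of sizes $n$ and
  $n-1$.
\end{expl}

\begin{lem}\label{lem:section}
  We have $Q_*\sigma=\id$ on $K_i(\bL)$.
\end{lem}
\begin{proof}
  As $PW$ is free over $R_n$, we have $TPW=q\cdot PW$. This submodule lies in $ZW$
  because $qW=0$, and so $TZW=ZW\cap TPW=TPW$. Dividing $ZW$ and $PW$ by it gives
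  a natural exact sequence
  \[
    0\to QZW\to QPW\to W\to0 .
  \]
  It splits, being a sequence of $\bL$-vector spaces. Hence $Q_*P_*=Q_*Z_*+\id$
  by (K1).
\end{proof}

\begin{lem}\label{lem:schanuel}
  We have $I_*T_*+\sigma Q_*=\id$ on $K_i^\oplus(\bfA_n)$.
\end{lem}
\begin{proof}
  For $V$ in $\bfA_n$, let $\pi\colon V\to QV$ be the quotient map, and form the
  pullback
  \[
    EV=\{(v,x)\in V\oplus PQV:\pi(v)=\varepsilon(x)\}.
  \]
  This defines an additive functor $E\colon\bfA_n\to\bfA_n$. Since $\pi$ and
  $\varepsilon$ are surjective, the two projections give natural exact sequences
  of $R_n$-modules
  \begin{gather}
    0\to TV\to EV\to PQV\to0,\label{eq:one}\\
    0\to ZQV\to EV\to V\to0.\label{eq:two}
  \end{gather}
  Sequence \eqref{eq:one} splits because $PQV$ is free. To split \eqref{eq:two},
  we need an $R_n$-linear map $s\colon V\to PQV$ with $\varepsilon s=\pi$, for
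  then $v\mapsto(v,s(v))$ is a section. By the structure theorem,
  $V=V'\oplus V''$ with $V'$ free over $R_n$ and $q^{n-1}V''=0$. On $V'$, the map
  $\pi$ lifts along $\varepsilon$ by freeness. On $V''\subseteq TV$, the map $\pi$
  vanishes, and we take $s=0$.

  Applying (K1) to both sequences gives
  \[
    I_*T_*+P_*Q_*=E_*=Z_*Q_*+\id .\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  The map $I_*$ is injective because $TI=\id$, and $Q_*$ has the section $\sigma$
  by Lemma~\ref{lem:section}. We have $Q_*I_*=0$ because $QI=0$. Finally, if
  $Q_*x=0$, then $x=I_*T_*x$ by Lemma~\ref{lem:schanuel}.
\end{proof}

\begin{thebibliography}{AKLY17}
\footnotesize

\bibitem[AKLY17]{AKLY}
L.~Angeleri H\"ugel, S.~Koenig, Q.~Liu, and D.~Yang.
`Ladders and simplicity of derived module categories'.
\emph{J.~Algebra} 472 (2017), 15--66. arXiv:1310.3479.

\bibitem[Bas68]{Bas}
H.~Bass. \emph{Algebraic $K$-theory}. W.\,A.~Benjamin, 1968.

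\bibitem[BK25]{BK}
A.~Bianchi and F.~Kranhold.
`Segal $K$-theory of vector spaces with an automorphism'.
\emph{Int.\ Math.\ Res.\ Not.} 2025, no.~5, rnaf028. arXiv:2407.01482.

\bibitem[BO20]{BO}
A.\,M.~Bohmann and A.\,M.~Osorno.
`A multiplicative comparison of Segal and Waldhausen $K$-theory'.
\emph{Math.~Z.} 295 (2020). arXiv:1812.04036.

\bibitem[CX12]{CX}
H.~Chen and C.~Xi.
`Algebraic $K$-theory of endomorphism rings'. 2012. arXiv:1208.1599.

\bibitem[DR89]{DR}
V.~Dlab and C.\,M.~Ringel.
`Quasi-hereditary algebras'.
\emph{Illinois J.\ Math.} 33 (1989), 280--291.

\bibitem[GGN15]{GGN}
D.~Gepner, M.~Groth, and T.~Nikolaus.
`Universality of multiplicative infinite loop space machines'.
\emph{Algebr.\ Geom.\ Topol.} 15 (2015), 3107--3153.

\bibitem[Gra76]{Gra}
D.~Grayson.
`Higher algebraic $K$-theory: II (after Daniel Quillen)'.
In: Lecture Notes in Math.\ 551. Springer, 1976, 217--240.

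\bibitem[HP17]{HP}
L.~Hille and D.~Ploog.
`Exceptional sequences and spherical modules for the Auslander algebra of
$k[x]/(x^t)$'. 2017. arXiv:1709.03618.

\bibitem[HZ15]{HZ}
T.~H\"uttemann and Z.~Zhang.
`Triangular objects and systematic $K$-theory'. 2015. arXiv:1501.05185.

\bibitem[Qui73]{Qui}
D.~Quillen.
`Higher algebraic $K$-theory: I'.
In: Lecture Notes in Math.\ 341. Springer, 1973, 85--147.

\bibitem[Sch06]{Sch}
M.~Schlichting.
`Negative $K$-theory of derived categories'.
\emph{Math.~Z.} 253 (2006), 97--134.

\bibitem[Seg74]{Seg}
G.~Segal.
`Categories and cohomology theories'.
\emph{Topology} 13 (1974), 293--312.

\end{thebibliography}
\end{document}
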